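# Optimal Vacuum-Induced Energy Splitting of Chiral Enantiomers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum near a parity-breaking structure shifts the energies of two enantiomers in opposite directions. We determine how large this shift can be. Place a molecule at the center of an empty ball of volume $V$, surrounded by any linear, causal and passive structure. A transition of rotatory strength $R$ then gives a shift of at most $\mu_0c|R|/V$ at every temperature, and the constant is sharp. For a single transition or an exciton couplet we find the exact maximum at every radius and temperature, including retardation, and a lossless wall that attains it. For a general spectrum we obtain the near-field maximum in closed form. These results limit the chirality-selective reaction rate for all cavities at once.

***Introduction.—*** Since Pasteur's separation of mirror-image crystals, chemists have looked for physical influences that favor one enantiomer. Catalysts and polarized light are the usual choices. The electromagnetic vacuum is a more recent candidate, because a chiral structure passes its handedness on to the field fluctuations around it.

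Butcher, Buhmann and Scheel derived the chiral Casimir–Polder potential [1]. They proposed a "perfect chiral mirror" as its upper bound, while noting that this mirror is unrealizable. Ke, Song and Jiang evaluated the shift above a Pasteur plate and in a gyrotropic cavity, proposed a collective enhancement, and related the shift to reaction rates [2]. Nonperturbative few-mode calculations followed a parallel route [3,4], with splittings of about 40 μeV at very strong coupling [4]. Recent studies optimize the helicity of a driven mode [5] or use a different coupling for oriented molecules near Weyl semimetals [6].

Each of these works treats a chosen structure or set of modes. Shape-independent limits are known for the achiral Casimir–Polder force [7] and for near-field spectra [8]. The magnetoelectric Mie coefficients of a sphere also obey a universal bound [9]. To our knowledge, the largest enantiomer splitting allowed by causality has not been found.

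In this paper we optimize the shift of Refs. [1,2] over all passive environments. The oscillator representation we use is in the spirit of Ref. [8]. The proof of exact optimality adapts ideas from Beurling–Selberg extremal problems [10] and variation-diminishing kernels [11].

The paper is organized as follows. We first define the model and bound the shift in an arbitrary vacuum. We then give the optimal cavity and compare it with a local Pasteur medium. Finally, we treat the collective term and the reaction rate. All proofs are in the Supplemental Materials.

***Model of the molecule and its environment.—*** We use Gaussian units with $\hbar=c=k_B=1$. In SI units, $4\pi/V$ below becomes $\mu_0c/V$. As in Refs. [1,2], we work to second order in the coupling $-\mathbf d\cdot\mathbf E-\mathbf m\cdot\mathbf B$.

The molecule is time-reversal invariant. It has finitely many transitions $0<\omega_1<\omega_2<\dots$, with rotatory strengths $R_k=\operatorname{Im}(\mathbf d_{0k}\cdot\mathbf m_{k0})$. Thermal population differences can be absorbed into $R_k$.

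The molecule sits at the center of an otherwise empty ball of radius $r_0$ and volume $V=4\pi r_0^3/3$. Dipoles $(\mathbf p,\mathbf m)e^{-i\omega t}$ at the center produce scattered fields $(\mathbf E,\mathbf B)=\mathcal G(\omega)(\mathbf p,\mathbf m)$ there. We call the environment **passive** if, for $\operatorname{Im}\omega>0$:

- the fields are linear in the dipoles and analytic in $\omega$;
- $\mathcal G(i\xi)$ is real for $\xi>0$;
- the outward flux satisfies $\operatorname{Re}\oint_{r=r_0}(\mathbf E\times\mathbf B^*)\cdot\hat{\mathbf r}\,dS\ge0$.

The environment may have any shape and may be lossy, magnetic, nonlocal or nonreciprocal.

The two enantiomers acquire opposite free-energy shifts $\pm\Delta F^\chi$, where

$$
\Delta F^\chi=4T\sum_{n\ge1}K(\xi_n)\,b(\xi_n),\qquad K(\xi)=\sum_k\frac{R_k\,\xi}{\omega_k^2+\xi^2},\qquad \xi_n=2\pi nT. \tag{1}
$$

At $T=0$, $4T\sum_n$ becomes $(2/\pi)\int_0^\infty d\xi$. For an *aligned* molecule, whose transition moments lie along a unit vector $\mathbf e$,

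$$
b(\xi)=\tfrac12\,\mathbf e\cdot\left[\mathcal G_{Bp}(i\xi)-\mathcal G_{Em}(i\xi)\right]\cdot\mathbf e. \tag{2}
$$

For an *isotropic* ensemble, $b$ is the average of (2) over three orthogonal axes. At $T=0$ in a reciprocal environment, this gives Eq. (9) of Ref. [2]. The three theorems below hold for both aligned and isotropic molecules.

***Energy shift in an arbitrary passive vacuum.—*** Define

$$
y=\xi r_0,\qquad S(y)=\cosh y-\frac{\sinh y}{y},\qquad \sigma(y)=\frac{y^2}{3S(y)}\le1 .
$$

**Theorem 1.** *For every passive environment there is a positive measure $\mu$ on the real line, of total mass at most one, such that*

$$
b(\xi)=\frac{4\pi}{V}\,\sigma(\xi r_0)^2\int d\mu(\Omega)\,\frac{\xi\,\Omega}{\Omega^2+\xi^2}. \tag{3}
$$

*Consequently, at every radius and temperature,*

$$
|\Delta F^\chi|\le\frac{4\pi}{V}R_*,\qquad R_*=\max_l\Big|\sum_{k\le l}R_k\Big|. \tag{4}
$$

In the near field, each $\Omega$ acts as a helical mode of frequency $|\Omega|$ and handedness $\operatorname{sgn}\Omega$. All these modes share one unit of weight, so adding resonances cannot raise the shift beyond (4).

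The perfect chiral mirror gives a shift proportional to $z^{-3}\ln(\omega_kz)$ per transition at small distance $z$ [1]. Equation (4) with $r_0=z$ excludes this logarithm for every passive structure.

***Chiral molecules in the optimal cavity.—*** We introduce two lossless walls at $r=r_0$, each with a real parameter $\eta$.

For molecules aligned with the polar axis, impose

$$
\mathbf t\cdot\mathbf E=\mathbf t\cdot\mathbf B=0,\qquad \mathbf t=\hat{\boldsymbol\theta}+\eta\,\hat{\boldsymbol\varphi}. \tag{5}
$$

This is Kildal's soft-and-hard surface [12], wound along spirals that cross every meridian at the angle $\arctan\eta$. It is local, reciprocal and frequency independent.

For isotropic ensembles, require the tangential parts of $\mathbf E$ and $\mathbf B$ to be combinations of $\mathbf X_{lm}+\eta\,\hat{\mathbf r}\times\mathbf X_{lm}$, where $\mathbf X_{lm}$ are the toroidal vector harmonics. This wall is rotation invariant but spatially nonlocal. Boundary conditions of this kind appear in the theory of self-adjoint curl operators [13].

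Both walls give

$$
b_\eta(\xi)=\frac{2}{3r_0^3}\,\frac{\eta\,y^3}{S'(y)^2+\eta^2S(y)^2}. \tag{6}
$$

**Theorem 2.** *Let $K(\xi)=C\xi/\prod_{j=1}^J(\omega_j^2+\xi^2)$, with $C\neq0$ and $J\ge1$. This covers a single transition ($J=1$) and a couplet $R_2=-R_1$ ($J=2$). For every $r_0>0$ and $T\ge0$,*

$$
\max_{\text{passive environments}}|\Delta F^\chi|=\max_{\eta>0}\;4T\sum_{n\ge1}|K(\xi_n)|\,b_\eta(\xi_n). \tag{7}
$$

*For $T>0$, the best $\eta$ is the unique positive stationary point of the sum.*

Thus no choice of geometry, dispersion, loss or nonreciprocity beats a wall with one tuned angle. For a single transition at $T=0$, the maximum satisfies

$$
\left(1-2\sqrt{\omega_1r_0}\,\right)\frac{4\pi|R_1|}{V}\le\max|\Delta F^\chi|\le\frac{4\pi|R_1|}{V}. \tag{8}
$$

The constant in (4) is therefore sharp.

Two comparisons with Ref. [2] show the size of the gain.

- **Pasteur plate.** With $\varepsilon=\mu=1$, the nonretarded shift of Ref. [2] has magnitude $|\kappa R_1|/[3(4-\kappa^2)z^3]$. At the same wall distance, the near-field optimum is larger by the factor $9(4-\kappa^2)/|\kappa|$. This factor is $86$ at $\kappa=0.4$, the value used there.
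- **Cavity.** Ref. [2] estimates $0.06$ meV from ten postulated modes, with $R_1=0.1\,ea_0\mu_B$, $\omega_1=2$ eV and mode volume $0.2\ \mathrm{nm}^3$. If we set $V$ equal to that mode volume for comparison, Eq. (8) places the optimum between $0.081$ and $0.093$ meV.

***Chiral molecules inside a Pasteur material.—*** A complete molecular spectrum obeys Condon's sum rule $\sum_kR_k=0$ [14]. For any such spectrum the near-field problem has a closed-form solution.

We also test a local, isotropic medium filling $r>r_0$. Its constitutive relations are $\mathbf D=\varepsilon\mathbf E-i\kappa\mathbf H$ and $\mathbf B=\varepsilon\mathbf H+i\kappa\mathbf E$, with the causal dispersion

$$
\varepsilon=1+\frac{A\omega_0^2}{\omega_0^2-\omega^2},\qquad \kappa=-\frac{A\omega_0\,\omega}{\omega_0^2-\omega^2},\qquad A,\omega_0>0. \tag{9}
$$

**Theorem 3.** *Let $T=0$ and $\sum_kR_k=0$. Define $\Phi(\Omega)=\sum_kR_k\Omega/(\Omega+\omega_k)$. Then*

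$$
\lim_{r_0\to0}\frac{V}{4\pi}\sup_{\text{passive}}|\Delta F^\chi|=\max_{\Omega>0}|\Phi(\Omega)|. \tag{10}
$$

*The walls with $\eta=2/(\Omega r_0)$, at the maximizing $\Omega$, attain this limit. The medium (9) gives*

$$
\lim_{r_0\to0}\frac{V}{4\pi}\Delta F^\chi=\frac{2A}{9+6A}\,\Phi\big(\omega_0(1+2A/3)\big). \tag{11}
$$

The best near-field vacuum therefore has one helical mode per axis, tuned to the maximum of $|\Phi|$. For a couplet, the best frequency is $\sqrt{\omega_1\omega_2}$ and

$$
\max|\Phi|=|R_1|\,\frac{\sqrt{\omega_2}-\sqrt{\omega_1}}{\sqrt{\omega_2}+\sqrt{\omega_1}} .
$$

For large $A$ and suitable $\omega_0$, the local medium approaches one third of the optimum.

***Collective enhancement.—*** Reference [2] also considers $N$ aligned molecules with permanent moments $\mathbf d_{00}$ and $\mathbf m_{00}$, all sampling the same field. Their Debye energy is the static electric–magnetic cross term of the total dipole. In every passive environment, its value per molecule obeys

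$$
|\Delta E^\chi_{\rm Debye}|\le2\pi\,\frac NV\,|\mathbf d_{00}|\,|\mathbf m_{00}|. \tag{12}
$$

It vanishes in every reciprocal environment. Since the molecules must fit inside the ball, (12) is controlled by their density. The estimate $N\times0.92$ meV of Ref. [2] would require a nonreciprocal structure with $V\le0.02\ \mathrm{nm}^3$.

Finally, we insert (4) into the Arrhenius rate model of Ref. [2], for an achiral reactant and mirror-image transition states. With $R_*$ evaluated at the transition state, the chirality-selective rate satisfies

$$
|P_\chi|=\tanh\frac{|\Delta F^\chi|}{T}\le\tanh\frac{4\pi R_*}{VT}. \tag{13}
$$

For a gas-phase molecule with $R_*=0.1\,ea_0\mu_B$ at 300 K, the right side is about $1.7\times10^{-4}\,(1\ \mathrm{nm}/r_0)^3$.

***Summary.—*** We have found the sharp ceiling on the vacuum-induced chiral shift, and cavities that reach it. The results concern equilibrium and the second-order dipole theory of Refs. [1,2]. They do not cover driven cavities, higher multipoles or the coupling of Ref. [6].

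The optimal walls are ideal boundaries, as a perfect conductor is, and we make no claim about their fabrication. For aligned molecules the optimal wall is local. For isotropic ensembles restricted to local media, Theorem 3 determines the near-field optimum only within a factor of three.

---

## Supplemental Materials

- Section A derives Eq. (1).
- Section B proves Theorem 1 and Eq. (12).
- Section C solves the two walls.
- Section D proves Theorem 2.
- Section E proves Eq. (8) and Theorem 3.

A *Herglotz function* is analytic in the upper half-plane and has nonnegative imaginary part there. We use two standard facts [16].

**(H1)** Every Herglotz function has the form

$$
N(x)=c_0+c_1x+\int\Big[\frac1{\tau-x}-\frac{\tau}{1+\tau^2}\Big]d\nu(\tau),
$$

with $c_0$ real, $c_1\ge0$, $\nu\ge0$ and $\int d\nu/(1+\tau^2)<\infty$.

**(H2)** If $M$ is Herglotz and $|M(x)|\le1/\operatorname{Im}x$, then $M(x)=\int d\mu(\tau)/(\tau-x)$ with $\mu\ge0$ of mass at most one.

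### A. Chiral free energy at finite temperature

The second-order free energy is $-T\sum'_{n\ge0}\operatorname{Tr}[\chi(i\xi_n)\mathcal G(i\xi_n)]$ [15]. Here $\chi$ is the $6\times6$ molecular susceptibility, and the prime halves the $n=0$ term.

Time-reversal invariance makes $d^i_{0k}m^j_{k0}$ imaginary. The mixed blocks are then

$$
\chi_{d_im_j}=-\chi_{m_jd_i}=-2\sum_k\frac{\xi\,\operatorname{Im}(d^i_{0k}m^j_{k0})}{\omega_k^2+\xi^2}.
$$

These blocks vanish at $\xi=0$ and change sign under inversion of the molecule. The other blocks are unchanged by inversion.

For aligned moments, the mixed blocks contribute $-4Kb$ to the trace, which gives (1) and (2). The isotropic average replaces $e_ie_j$ by $\delta_{ij}/3$.

### B. Consequences of passivity

*Radial functions.* Let $\psi(x)=\sin x/x-\cos x$ and $\zeta(x)=-e^{ix}(1+i/x)$, so that $\psi\zeta'-\psi'\zeta=i$. The function $\psi=xj_1(x)$ has only real zeros. Denote its positive zeros by $z_j$. Its product expansion gives

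$$
\frac{\psi'}{\psi}=\frac2x-q(x),\qquad q(x)=\sum_j\Big[\frac1{z_j-x}+\frac1{-z_j-x}\Big]. \tag{B1}
$$

Hence $\operatorname{Im}q>0$ and $\operatorname{Im}(\psi'/\psi)<0$ in the upper half-plane. On the imaginary axis, $\psi(iy)=-S(y)$, $\psi'(iy)=iS'(y)$, and $\zeta(iy)$ is real.

*Dipole channels.* For a Cartesian axis $\mathbf e$, put $\mathbf Y=r^{-1}u(\omega r)\,\mathbf e\times\hat{\mathbf r}$, where $u$ is a combination of $\psi$ and $\zeta$. The electric and magnetic dipole waves are, respectively,

$$
(\mathbf E,\mathbf B)=(\omega^{-1}\nabla\times\mathbf Y,\,-i\mathbf Y),\qquad(\mathbf E,\mathbf B)=(i\mathbf Y,\,\omega^{-1}\nabla\times\mathbf Y). \tag{B2}
$$

With $\mathbf e$ as polar axis,

$$
\mathbf Y=\frac ur\sin\theta\,\hat{\boldsymbol\varphi},\qquad
\frac{\nabla\times\mathbf Y}{\omega}=\frac{2u\cos\theta}{\omega r^2}\,\hat{\mathbf r}-\frac{u'}{r}\sin\theta\,\hat{\boldsymbol\theta}. \tag{B3}
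$$

Thus $u=i\omega^2\zeta$ is the field of a unit dipole. The regular wave $u=i\omega^2\psi$ has $\omega^{-1}\nabla\times\mathbf Y=\frac23i\omega^3\mathbf e$ at the origin.

Collect the six channels into a vector $\mathbf u$. A source $v=(\mathbf p,\mathbf m)\in\mathbb C^6$ gives

$$
\mathbf u=i\omega^2(\zeta v+\psi\,\Gamma v),\qquad \mathcal G=\tfrac23i\omega^3\Gamma .
$$

*Flux.* The flux is additive over multipole channels. By (B2) and (B3), the dipole channels contribute $(8\pi/3)\operatorname{Im}(\mathbf u^\dagger\mathbf u')$.

Take $|v|=1$ and split off the component of $\mathbf u$ along $v$, which is proportional to $u_v=\zeta+(v^\dagger\Gamma v)\psi$. The rest of the field, including all higher multipoles, is regular and source free in the ball. By Poynting's theorem, its outward flux is $-\operatorname{Im}\omega\int(|\mathbf E|^2+|\mathbf B|^2)\le0$.

Passivity therefore gives $\operatorname{Im}(u_v^*u_v')\ge0$ at $x=\omega r_0$. The ratio $\eta(x)=u_v'/u_v$ at the wall is meromorphic with nonnegative imaginary part, so it has no poles. It is thus a Herglotz function, unless $\eta\equiv\infty$.

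Solving for $v^\dagger\Gamma v$ and using the Wronskian gives

$$
g_v\equiv v^\dagger\mathcal Gv=g_\infty+\frac{2}{3r_0^3}\,\frac{x^3}{\psi\,(\psi'-\eta\psi)},\qquad g_\infty=-\frac{2ix^3\zeta}{3r_0^3\,\psi}. \tag{B4}
$$

The term $g_\infty$ is independent of $v$ and is real at $x=iy$. For $v=(\mathbf e,\mp i\mathbf e)/\sqrt2$, Eq. (2) gives

$$
\operatorname{Im}g_v(i\xi)=\pm b(\xi). \tag{B5}
$$

*Proof of Theorem 1.* Define $M$ by $-1/M=x-2/(\eta+q)$. Since $\operatorname{Im}(-1/M)\ge\operatorname{Im}x$, fact (H2) applies to $M$. Equation (B1) gives

$$
\frac{x^3}{\psi(\psi'-\eta\psi)}=\frac{x^4}{2\psi^2}\,(1+xM).
$$

At $x=iy$ we have $x^4/\psi^2=9\sigma^2$. Setting $\Omega=\tau/r_0$, we obtain

$$
g_v-g_\infty=\frac{4\pi\sigma^2}{V}\,(1+xM)=\frac{4\pi\sigma^2}{V}\Big[1-\int\frac{\xi^2\,d\mu}{\Omega^2+\xi^2}+i\int\frac{\xi\Omega\,d\mu}{\Omega^2+\xi^2}\Big]. \tag{B6}
$$

The imaginary part is (3). For isotropic ensembles we average the measures of the three axes.

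Comparing a decreasing sum with its integral gives $4T\sum_{n\ge1}|\Omega|/(\Omega^2+\xi_n^2)\le1$. Therefore $|\Delta F^\chi|\le(4\pi/V)\sup_\xi|\xi K(\xi)|$.

Now $\xi K=\sum_kR_kw_k$, where the weights $w_k=\xi^2/(\omega_k^2+\xi^2)$ lie in $(0,1)$ and decrease with $k$. Summation by parts gives $|\xi K|\le R_*$, which proves (4). ∎

*Proof of Eq. (12).* Let $\hat{\mathbf d}$ and $\hat{\mathbf m}$ be the directions of the permanent moments. Put

$$
s(\xi)=\tfrac12\left(\hat{\mathbf d}\cdot\mathcal G_{Em}\hat{\mathbf m}+\hat{\mathbf m}\cdot\mathcal G_{Bp}\hat{\mathbf d}\right).
$$

The Debye energy of the $N$ molecules is $-N^2|\mathbf d_{00}||\mathbf m_{00}|\,s(0)$.

For the real vectors $v_\pm=(\hat{\mathbf d},\pm\hat{\mathbf m})/\sqrt2$, we have $2s=g_{v_+}-g_{v_-}$. By (B6), both $g_{v_\pm}-g_\infty$ lie in $[0,4\pi/V]$. Hence $|s|\le2\pi/V$, which proves (12). Reciprocity means $\mathcal G_{Em}=-\mathcal G_{Bp}^{\mathsf T}$, and then $s=0$. ∎

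### C. The two walls

On the wall (5), the tangential parts of $\mathbf E$ and $\mathbf B$ are both parallel to $\hat{\mathbf r}\times\mathbf t$, so the flux vanishes pointwise. On the nonlocal wall, the flux in each harmonic is proportional to

$$
\oint(\hat{\mathbf r}\times\mathbf X-\eta\mathbf X)\cdot(\mathbf X+\eta\,\hat{\mathbf r}\times\mathbf X)^*\,dS=0 .
$$

Both walls are therefore lossless. Poynting's theorem makes their fields unique for $\operatorname{Im}\omega>0$.

For the source $v=(\hat{\mathbf z},-i\hat{\mathbf z})/\sqrt2$, try $\mathbf u=u\,v$. Equation (B2) gives

$$
\mathbf E=\frac{\mathbf Y+\omega^{-1}\nabla\times\mathbf Y}{\sqrt2},\qquad \mathbf B=-i\mathbf E. \tag{C1}
$$

The tangential fields are proportional to $(u\hat{\boldsymbol\varphi}-u'\hat{\boldsymbol\theta})\sin\theta$. Each wall condition therefore reduces to $u'=\eta u$.

So $\eta(x)$ in (B4) equals the constant $\eta$. At $x=iy$, the second term of (B4) is $2y^3/[3r_0^3S(S'-i\eta S)]$, and its imaginary part is (6). The nonlocal wall is rotation invariant, so it gives the same result on all three axes.

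### D. Proof of Theorem 2

By (B5), it suffices to take $C>0$ and bound $4T\sum_nK\operatorname{Im}g$ from above for every Herglotz $\eta(x)$. Averaging over axes then covers isotropic ensembles. We first assume $T>0$.

*Step 1: the best constant.* The sum in (7) is positive and tends to zero as $\eta\to0$ and as $\eta\to\infty$. It therefore has a stationary point $\eta_0>0$. Define

$$
f(x)=\frac{\psi'(x)-\eta_0\psi(x)}{x},\qquad W(y)=yK(y/r_0),\qquad y_n=\frac{2\pi n}{L},\qquad L=\frac1{Tr_0}.
$$

The function $f$ is real entire of order one, with $f(0)=2/3$. By (B1), all its zeros are real. On the imaginary axis,

$$
\frac1{f(iy)^2}=\frac{y^2\,(S'+i\eta_0S)^2}{(S'^2+\eta_0^2S^2)^2}, \tag{D1}
$$

which decays exponentially in $|y|$. Hence

$$
U(t)=\sum_{n\ne0}\frac{W(y_n)}{f(iy_n)^2}\,e^{iy_nt}
$$

is real, smooth and $L$-periodic, with mean zero.

The derivative of the sum in (7) at $\eta_0$ is proportional to $\sum_{n\ge1}W\operatorname{Re}f^{-2}$. Also, (D1) has positive imaginary part for $y>0$. These two facts give

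$$
U(0)=0,\qquad U'(0)=-2\sum_{n\ge1}y_nW(y_n)\operatorname{Im}f(iy_n)^{-2}<0. \tag{D2}
$$

*Step 2: $U$ has at most two sign changes per period.* This is a classical variation-diminishing argument [11], which we give in full.

Let $D=d/dt$ and let $a\ne0$ be real. For a smooth periodic function $w$,

$$
(1-D/a)\,w=-a^{-1}e^{at}D(e^{-at}w).
$$

By the mean value theorem, this function has at least as many sign changes around the circle as $w$. Therefore $(1-D/a)^{-1}$ cannot increase their number. Translations do not change it.

The Fourier coefficients of $U$ are a positive multiple of $y_n^2/Q(iy_n)$, where

$$
Q(x)=f(x)^2\prod_{j=1}^J(\omega_j^2r_0^2-x^2).
$$

The function $Q$ is real entire of order one and has only real zeros. By Hadamard's theorem, it is a locally uniform limit of functions $Q(0)e^{cx}\prod_j(1-x/a_j)$, with finitely many factors and with $c$ and $a_j$ real. Pointwise limits cannot increase the number of sign changes. So $Q(D)^{-1}$ does not increase that number on trigonometric polynomials.

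Apply $Q(D)^{-1}$ to $-D^2V_m$, where

$$
V_m(t)=\sum_{|n|\le m}\frac{(m!)^2\,e^{iy_nt}}{(m-n)!\,(m+n)!}\;\propto\;(1+\cos\phi)^m,\qquad \phi=\frac{2\pi t}{L}.
$$

The second derivative of $V_m$ is proportional to $(1+\cos\phi)^{m-1}(m-1-m\cos\phi)$, which has exactly two sign changes. The coefficients of $V_m$ are at most one and tend to one. By dominated convergence, $-Q(D)^{-1}D^2V_m$ tends uniformly to a positive multiple of $U$. This proves the claim.

Together with (D2), it follows that there is a $t_1\in(0,L)$ with $U\le0$ on $(0,t_1)$ and $U\ge0$ on $(t_1,L)$.

*Step 3: a kernel of one sign.* For real $\tau$, define

$$
h(\tau)=\sum_{n\ne0}\frac{W(y_n)}{f(iy_n)^2\,(\tau-iy_n)} .
$$

For $\tau\ne0$, termwise integration gives

$$
h(\tau)=\int_0^LU(t)\,k_\tau(t)\,dt,\qquad k_\tau(t)=\frac{e^{-\tau t}}{1-e^{-\tau L}} .
$$

The function $k_\tau$ strictly decreases in $t$ for either sign of $\tau$. Since $U$ has mean zero,

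$$
h(\tau)=\int_0^LU(t)\,[k_\tau(t)-k_\tau(t_1)]\,dt<0 .
$$

At $\tau=0$, we have directly $h(0)=-2\sum_{n\ge1}W\operatorname{Im}f^{-2}/y_n<0$.

*Step 4: comparison with an arbitrary environment.* Let $\eta(x)\not\equiv\eta_0$ be Herglotz or identically infinite. Subtracting two copies of (B4) gives

$$
g[\eta]-g[\eta_0]=\frac{2}{3r_0^3}\,\frac{xN(x)}{f(x)^2},\qquad -\frac1N=-\frac1{\eta-\eta_0}+\frac1{\psi'/\psi-\eta_0}.
$$

In the second equation, the first term has nonnegative imaginary part. The second has strictly positive imaginary part, by (B1). Thus $N$ is Herglotz and is not a real constant.

Extend $N$ to the lower half-plane by conjugation and insert (H1). Using $U(0)=0$, we find

$$
\Delta F^\chi[\eta]-\Delta F^\chi[\eta_0]=\frac{4T}{3r_0^3}\sum_{n\ne0}\frac{W(y_n)N(iy_n)}{f(iy_n)^2}
=\frac{4T}{3r_0^3}\Big[c_1U'(0)+\int h\,d\nu\Big]<0 .
$$

The sum and integral may be exchanged because, at $x=iy$, the integrand in (H1) is bounded by $\max(|y|,|y|^{-1})/(1+\tau^2)$.

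So the wall with parameter $\eta_0$ is optimal. The strict inequality also excludes a second stationary point.

*Step 5: zero temperature.* By (3), $|Kb|$ is bounded by a fixed multiple of the exponentially decaying function $\sigma^2$. The Matsubara sums therefore converge to the $T=0$ integrals.

For the walls, this convergence is uniform in $\eta$, because $b_\eta(\xi)$ is jointly continuous for $\xi>0$ and $\eta\in[0,\infty]$. Letting $T\to0$ in (7) proves the case $T=0$. ∎

### E. Near-field limit

The series $S=\sum_{n\ge1}2ny^{2n}/(2n+1)!$ gives

$$
1\le\frac{3S}{y^2}\le\frac{3S'}{2y}=\sum_{n\ge1}\frac{6n^2y^{2n-2}}{(2n+1)!}\le e^{y^2/5}.
$$

The last inequality holds because successive coefficients have ratio $(n+1)/[2n^2(2n+3)]\le1/(5n)$. With $\eta=2/(\Omega r_0)$ and $\Omega>0$, Eq. (6) then yields

$$
e^{-2y^2/5}\,\frac{\xi\Omega}{\Omega^2+\xi^2}\le\frac{V}{4\pi}\,b_\eta(\xi)\le\frac{\xi\Omega}{\Omega^2+\xi^2}. \tag{E1}
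$$

We also use the elementary integral

$$
\frac2\pi\int_0^\infty\frac{\xi^2\,\Omega\,d\xi}{(\omega_k^2+\xi^2)(\Omega^2+\xi^2)}=\frac{\Omega}{\Omega+\omega_k}. \tag{E2}
$$

*Proof of Eq. (8).* Since $1-e^{-2y^2/5}\le\min(1,2y^2/5)$, Eqs. (E1) and (E2) give

$$
\frac{V|\Delta F^\chi|}{4\pi|R_1|}\ge\frac{\Omega}{\Omega+\omega_1}-\frac{2\Omega r_0}{\pi}\int_0^\infty\min\Big(\frac1{y^2},\frac25\Big)dy\ge1-\frac{\omega_1}{\Omega}-\Omega r_0 .
$$

Here the integral equals $2\sqrt{2/5}<\pi/2$. Choosing $\Omega=\sqrt{\omega_1/r_0}$ proves the lower bound. The upper bound is (4). ∎

*Proof of Theorem 3.* The sum rule gives $K=O(\xi^{-3})$, so $K$ is integrable. It also makes $\Phi$ vanish at infinity, so $|\Phi|$ attains its maximum. Equations (3) and (E2) give, for every passive environment,

$$
\frac{V}{4\pi}|\Delta F^\chi|\le\max_{\Omega>0}|\Phi|+\frac1\pi\int_0^\infty|K(\xi)|\,\big[1-\sigma(\xi r_0)^2\big]\,d\xi .
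$$

The last term tends to zero with $r_0$ by dominated convergence. By (E1), the walls give $V\Delta F^\chi/4\pi\to\Phi(\Omega)$. This proves (10).

The medium (9) is passive because both functions $\omega(\varepsilon\mp\kappa)$ are Herglotz. A field in it with $\mathbf H=-i\mathbf E$ obeys $\nabla\times\mathbf E=k\mathbf E$, where

$$
k=\omega(\varepsilon-\kappa)=\omega\Big[1+\frac{A\omega_0}{\omega_0-\omega}\Big].
$$

Matching (C1) to the decaying exterior wave gives $\eta=\zeta'(kr_0)/\zeta(kr_0)$. At fixed $\omega$ and $r_0\to0$, we have $r_0\eta\to-1/k$ and $q\to0$. With $\Omega=\omega_0(1+2A/3)$, the function $M$ of Section B then satisfies

$$
r_0M\;\longrightarrow\;-\frac1{2k+\omega}=\frac{2A}{9+6A}\,\frac1{\Omega-\omega}-\frac{\omega_0}{3\Omega}\,\frac1\omega .
$$

The pole at $\omega=0$ adds only a real constant to $1+xM$. By (B6),

$$
\frac{V}{4\pi}\,b(\xi)\;\longrightarrow\;\frac{2A}{9+6A}\,\frac{\xi\Omega}{\Omega^2+\xi^2}.
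$$

By (3), the left side is bounded in magnitude by $1/2$. Dominated convergence and (E2) now give (11). ∎
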